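\documentclass[a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsthm}
\usepackage[totalwidth=17cm,totalheight=22cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{df}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{question}[prop]{Question}

\newcommand{\dr}{\partial}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ph}{\widehat{p}}

\begin{document}

\title{Measured foliations at infinity do not determine hyperbolic 3-manifolds}
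\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The boundary at infinity of a convex co-compact hyperbolic 3-manifold carries a
measured foliation, defined by the Schwarzian derivative of its uniformization.
Schlenker asked whether this foliation determines the manifold, as the bending
lamination of the convex core does. We prove that the answer is negative, for every
topological type. For quasifuchsian manifolds, uniqueness fails in every genus
arbitrarily close to the Fuchsian locus, and the number of solutions is unbounded as
the genus varies. The proof uses the renormalized volume as a generating function.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $M$ is a compact, connected, oriented 3-manifold with non-empty boundary and
non-abelian fundamental group, whose interior admits a convex co-compact hyperbolic
metric. We let $S$ be a non-empty union of components of $\dr M$, $\cT$ its
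Teichm\"uller space, and $\MF$ its space of measured foliations (including $0$).

\subsection{The measured foliation at infinity}

By the Ahlfors--Bers theorem, a convex co-compact metric is determined up to isotopy by
its conformal structure at infinity, which can be chosen freely. We fix once and for all
a conformal structure on $\dr M\setminus S$, so that each $X\in\cT$ defines a hyperbolic
manifold $M_X$. The main case is $S=\dr M$.

The Riemann surface $X$ has two complex projective structures. One comes from $M_X$ and
the other from the Fuchsian uniformization. The Schwarzian derivative of the identity
map, from the first to the second, is a holomorphic quadratic differential $q_X$.

\begin{df}
The {\bf measured foliation at infinity} of $M_X$ is the horizontal foliation
$\cF(X)\in\MF$ of $q_X$.
\end{df}

This notion is due to Schlenker \cite{notes}. The sign of $q_X$ is the one for which his
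variational formula, recalled in subsection \ref{ssc:lagr}, holds.

\subsection{Convex cores}

The boundary of the convex core of $M_X$ has an induced metric and a measured bending
lamination. Thurston conjectured that the lamination determines the manifold, outside
the Fuchsian locus. This was proved by Bonahon and Otal \cite{BO} for rational
laminations, by Bonahon \cite{bonahon} near the Fuchsian locus, and by Dular and
Schlenker \cite{DS} in general. The induced metric also determines the manifold
\cite{DS2}.

In the dictionary of \cite{notes,survey}, the induced metric corresponds to $X$, the
bending lamination to $\cF(X)$, and hyperbolic length to extremal length. The statement
on induced metrics then becomes the Ahlfors--Bers theorem. The statement on laminations
becomes the following question.

\begin{question}[Schlenker \cite{notes,survey}] \label{q:main}
Is a non-Fuchsian quasifuchsian manifold, or more generally a non-Fuchsian convex
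co-compact manifold, determined by its measured foliation at infinity?
\end{question}

The earlier results that we know of are positive, and concern quasifuchsian manifolds
near the Fuchsian locus. Choudhury \cite{choudhury} showed that if $(F_+,F_-)$ is a
filling pair of arational foliations, then for small $\epsilon>0$ the pair
$(\epsilon F_+,\epsilon F_-)$ has a unique realization close to this locus. Choudhury and
Markovi\'c \cite{CM} extended the existence statement to all filling pairs.

\subsection{Manifolds with the same foliation}

Our main result answers Question \ref{q:main} in the negative, whatever the topology
of $M$.

\begin{thm} \label{tm:main}
The map $\cF:\cT\to\MF$ is not injective. More precisely, there is a non-empty open set
$U\subset\cT$ such that for each $X\in U$ there is $X'\neq X$ with $\cF(X')=\cF(X)$.
If $S=\dr M$, one can choose $X'$ so that $M_X$ and $M_{X'}$ are not isometric.
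\end{thm}

This applies to quasifuchsian manifolds, Schottky manifolds and acylindrical manifolds.
It also applies to every Bers slice: a quasifuchsian manifold is not determined by the
conformal structure on one side and the foliation on the other.

\subsection{Near the Fuchsian locus}

The examples of Theorem \ref{tm:main} are close to a maximal cusp. The second result
shows that the uniqueness theorems of Bonahon and Choudhury do not extend to the
foliations at infinity of arbitrary filling pairs either.

\begin{thm} \label{tm:qf}
Let $\Sigma$ be a closed oriented surface of genus $g\geq2$, and let $m$ be a prime
dividing $2g-2$. There is a filling pair of weighted multicurves $(F_+,F_-)$ on $\Sigma$
such that, for every small enough $\epsilon>0$, at least $m+1$ marked quasifuchsian
manifolds have foliations at infinity $(\epsilon F_+,\epsilon F_-)$. They all converge to
the same Fuchsian manifold as $\epsilon\to0$, and at least two of them are not isometric.
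\end{thm}

So there are at least three solutions in every genus, and at least $g$ solutions when
$g-1$ is prime.

\subsection{A Lagrangian translation} \label{ssc:lagr}

The starting point is the idea used by Krasnov and Schlenker \cite{KS} to prove that
grafting is symplectic: the differential of a suitable volume is the Liouville form of
$T^*\cT$, so that this volume generates a Lagrangian submanifold. At infinity the
relevant volume is the renormalized volume $V$, and the submanifold is the graph of
$X\mapsto q_X$. That it is Lagrangian is McMullen's Kleinian reciprocity
\cite{mcmullen}.

The quadratic differentials with a given horizontal foliation $F$ form a second
Lagrangian submanifold, generated by the extremal length $E_F$. Question \ref{q:main}
asks whether the two meet at most once. Their intersection points are the critical points
of
$$ \Psi_F=V+\tfrac12E_F~. $$
This restates the formula $dV=-\frac12dE_{\cF(X)}$ of \cite{notes}.

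\subsection{Double zeros}

Suppose that $q_X$ has a zero of even order. One can translate this zero in the flat
metric of $q_X$, keeping the rest of the surface fixed. Since a point has zero capacity,
this does not increase $E_{\cF(X)}$ to second order. If $V$ is strictly concave along such
a deformation, then $X$ is a critical point of $\Psi_{\cF(X)}$ which is not a local minimum.
Any local minimum of the same function is then a second manifold with the same foliation.

Section 2 makes this precise. In section 3 we compute $V$ and $E_F$ asymptotically on
surfaces with long necks. In section 4 we use these formulas to find both kinds of
critical points.

\subsection{Remaining questions}

We do not study the image of $\cF$, and we do not know whether its non-zero fibers are
finite. The method says nothing about once-punctured torus groups, for which a non-zero
Schwarzian differential has no zero.

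\section{The renormalized volume and the extremal length}

In this section we state the variational formulas that will be needed, and then prove a
second-order estimate on the extremal length.

\subsection{First-order variations}

Tangent vectors to $\cT$ are represented by Beltrami differentials $\mu$. They are paired
with quadratic differentials by $\int\phi\mu=\int\phi(z)\mu(z)\,dx\,dy$.

\begin{thm}[\cite{TT,volume}] \label{tm:dV}
The renormalized volume $V(X)$ of $M_X$ is an isometry invariant. It is a smooth function
of $X$ and, with the normalization of \cite{BBB},
$$ dV(\mu)=-\re\int_Xq_X\,\mu~. $$
\end{thm}

For $F\in\MF$ and $X\in\cT$, there is a unique holomorphic quadratic differential
$\phi_F(X)$ on $X$ with horizontal foliation $F$, and $(X,\phi)\mapsto(X,F)$ is a
homeomorphism \cite{HM}. The extremal length is $E_F(X)=\int_X|\phi_F(X)|$. It is
continuous in $(F,X)$ and quadratic under scaling of $F$.

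\begin{thm}[\cite{gardiner,GM}] \label{tm:ext}
\begin{enumerate}
\item The function $E_F$ is $C^1$, and $dE_F(\mu)=2\re\int_X\phi_F(X)\,\mu$.
\item If $F$ is represented by a foliation with transverse measure $|dy|$, then
$E_F(X)\leq\int_X|\nabla y|^2$. In particular a $K$-quasiconformal map changes $E_F$ by a
factor of at most $K$.
\item If $F_+$ and $F_-$ are the horizontal and vertical foliations of a non-zero
holomorphic quadratic differential on a connected surface $Z$, then $E_{F_+}+E_{F_-}$
attains its minimum at $Z$ and nowhere else.
\end{enumerate}
\end{thm}

It follows that $d\Psi_F(\mu)=\re\int(\phi_F(X)-q_X)\mu$, which gives the following.

\begin{cor} \label{cr:crit}
A point $X$ is critical for $\Psi_F$ if and only if $\cF(X)=F$. In that case
$\Psi_F(X)=V(X)+\frac12\int_X|q_X|$.
\end{cor}

\subsection{Translating a zero}

Let $\phi=\phi_F(X)$. Let $W\subset X$ be an open set on which $\phi=\omega^2$, where
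$\omega$ is a holomorphic 1-form with isolated zeros. Let $\chi:W\to\C$ be smooth, with
compact support, and constant near each zero of $\omega$. For small $a\in\C$, we call $X_a$
the complex structure which agrees with $X$ outside the support of $\chi$, and for which
$$ \omega_a=\omega+a\,d\chi $$
is holomorphic on $W$. Its Beltrami coefficient is
$a\,\overline\dr\chi/(\omega+a\,\dr\chi)$, so $X_a$ depends holomorphically on $a$. We call
$a\mapsto X_a$ a {\it translation of zeros} of $\phi$. These are the familiar deformations
with fixed absolute periods, see e.g. \cite{twists}.

\begin{lemma} \label{lm:rel}
As $a\to0$, we have $E_F(X_a)\leq E_F(X)+o(|a|^2)$.
\end{lemma}

\begin{proof}
For small $a$, the point $X_a\in\cT$ depends only on the values of $\chi$ at the zeros of
$\omega$. Indeed, let $\chi_0,\chi_1$ have the same values there, and set
$\omega^r=\omega+a\,d(\chi_0+r(\chi_1-\chi_0))$ for $r\in[0,1]$. Define a real vector field
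$\xi_r$ by $\omega^r(\xi_r)=a(\chi_0-\chi_1)$. It has compact support in the complement of
the zeros, and its flow pulls $\omega^1$ back to $\omega^0$.

On $W$ the foliation $F$ is defined by $\im\omega=\im\omega_a-d\im(a\chi)$. We compute the
$L^2$ norm of this form for the complex structure $X_a$. The two terms are orthogonal,
because $\im\omega_a$ is harmonic and $\chi$ has compact support. By the Stokes formula,
the squared norm of the first term is
$$ \int_W\re\omega_a\wedge\im\omega_a=\int_W\re\omega\wedge\im\omega=\int_W|\phi|~. $$
Theorem \ref{tm:ext}(2) therefore gives
$$ \limsup_{a\to0}\frac{E_F(X_a)-E_F(X)}{|a|^2}\leq\int_X|\nabla\chi|^2~. $$
The left-hand side depends only on the values of $\chi$ at finitely many points. With
these values fixed, logarithmic cut-off functions make the right-hand side arbitrarily
small.
\end{proof}

\begin{cor} \label{cr:rel}
Let $F=\cF(X)$ and let $X_u$, $u\in\R$, be a translation of zeros of $q_X$. If
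$\frac{d^2}{du^2}V(X_u)<0$ at $u=0$, then $\Psi_F(X_u)<\Psi_F(X)$ for all small $u\neq0$.
\end{cor}

\begin{proof}
By Lemma \ref{lm:rel}, the derivative of $E_F(X_u)$ at $0$ vanishes. So does that of
$V(X_u)$, since $X$ is critical for $\Psi_F$. Hence $V(X_u)\leq V(X)-cu^2$ for some $c>0$,
and Lemma \ref{lm:rel} gives the result.
\end{proof}

\section{Surfaces with long necks}

We now pinch all the curves of a pants decomposition at comparable rates. After rescaling,
both $V$ and $E_F$ converge to sums of elementary functions of one variable. Related
estimates can be found in \cite{GMR} for the renormalized volume, in \cite{minsky-torus}
for complex lengths, and in \cite{minsky-ext} for extremal lengths. We need exact limits,
and for $V$ we also need their derivatives, so we give proofs.

\subsection{Plumbing coordinates} \label{ssc:plumb}

Let $\gamma_1,\dots,\gamma_N$ be a pants decomposition of a closed surface. Give each pair
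of pants the structure of a thrice-punctured sphere, with a local coordinate
$\zeta=e^{2\pi iw}$ at each puncture. Fix $h$ such that the disks $\im w\geq h$ are embedded
and disjoint. For $\tau\in\C^N$ with large imaginary parts, we glue the two punctures
corresponding to $\gamma_j$ by the relation $w+w'=\tau_j$. This gives a marked Riemann
surface $X(\tau)$, made of $N$ {\it necks}
$$ \{h<\im w<\im\tau_j-h\}/\Z $$
and of compact pieces which do not depend on $\tau$. We write $d(w)$ for the Euclidean
distance from $w$ to the boundary of its neck, and we set $t_j=e^{2\pi i\tau_j}$.

The {\it $j$-th coefficient} $p_j$ of a holomorphic quadratic differential is the mean
value of $\phi/dw^2$ on a horizontal circle of the $j$-th neck. We use the following
standard facts \cite{masur,EM,wolpert}, valid when the $|t_j|$ are small.
\begin{itemize}
\item The map $\tau\mapsto X(\tau)$ is a holomorphic embedding onto an open subset of
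Teichm\"uller space.
\item For each $p\in\C^N$ there is a unique holomorphic quadratic differential
$\phi_{t,p}$ with coefficients $p$. On compact subsets of the punctured spheres it depends
holomorphically on $(t,p)$. This remains true up to $t=0$, where it has at most double
poles at the punctures.
\item The hyperbolic length $\ell_j$ of $\gamma_j$ satisfies $\ell_j\im\tau_j\to\pi$ as
$t\to0$.
\end{itemize}
Expanding in Fourier series, we get on the $j$-th neck
\begin{equation} \label{eq:neck}
\phi_{t,p}=\big(p_j+O(|p|e^{-2\pi d(w)})\big)\,dw^2~,\qquad\text{hence}\qquad
\int|\phi_{t,p}|=\sum_j|p_j|\im\tau_j+O(|p|)~.
\end{equation}

A variation $\dot\tau_j$ is realized by the vector field $\dot\tau_j\,\beta(\im w)$, where
$\beta$ goes from $0$ to $1$ across the neck. Its Beltrami differential is
$\mu=\frac i2\dot\tau_j\beta'$, so $\int\phi_{t,p}\,\mu=\frac i2p_j\dot\tau_j$. This has two
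consequences. First, by (\ref{eq:neck}), any tangent vector $\mu$ satisfies
\begin{equation} \label{eq:coord}
|d\tau_j(\mu)|\leq C\im\tau_j\,\|\mu\|_\infty~.
\end{equation}
Second, if $p$ denotes the coefficients of $q_X$, Theorem \ref{tm:dV} becomes
\begin{equation} \label{eq:dV}
dV=\frac12\sum_j\im(p_j\,d\tau_j)~.
\end{equation}

From now on we consider the surfaces $X(T\tau)$, where $T\to\infty$ and $\tau$ stays in a
compact subset of $\HH^N$, $\HH$ being the upper half-plane. Constants $c,C>0$ do not
depend on $T$. Convergence is {\it smooth} if it is locally uniform with all derivatives.

\subsection{The projective structure on a neck}

Suppose that $X(\tau)$ is part of the conformal boundary of a convex co-compact manifold in
which $\gamma_j$ is not contractible. The holonomy of $\gamma_j$ is loxodromic, and the
developing map $D$ is injective on the strip covering the $j$-th neck. Placing the fixed
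points of $\gamma_j$ at $0$ and $\infty$, we can write on this strip
$$ D=e^{\lambda u}~,\qquad u(w+1)=u(w)+1~,\qquad \nu_j:=2\pi i/\lambda\in\HH~. $$
Here $\lambda$ is a determination of the complex length of $\gamma_j$. Let $\cS_j$ be the
mean value of the Schwarzian derivative $\cS(D)$ on a horizontal circle. By the
Ahlfors--Bers theorem, $\cS_j$ depends holomorphically on the conformal boundary.

\begin{lemma} \label{lm:neck}
We have $\im\nu_j\geq\im\tau_j-2h$, and $|u'(w)-1|\leq Ce^{-2\pi d(w)}$ where $d(w)\geq1$.
Moreover
$$ \cS_j=\frac{2\pi^2}{\nu_j^2}+O(e^{-\pi\im\tau_j})~. $$
\end{lemma}

\begin{proof}
The map $u$ embeds the neck in the torus $\C/(\Z+\nu_j\Z)$, in the homotopy class of the
period $1$. Comparing moduli gives the first inequality.

By the Koebe distortion theorem, $u''/u'$ is bounded where $d(w)\geq1/2$. It is periodic,
and its mean is zero because an essential simple closed curve in $\C/\Z$ has turning number
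zero. Its Fourier series then shows that it is $O(e^{-2\pi d(w)})$. Since $u'$ has mean
$1$, the second inequality follows by integration.

For the last statement, evaluate $\cS(D)=\cS(u)-\lambda^2u'^2/2$ on the middle circle of the
neck.
\end{proof}

For a connected surface $\Sigma$, let $\cS_j^{QF}(\tau,\tau')$ be the value of $\cS_j$ on the
side $X(\tau)$ of the quasifuchsian manifold with conformal boundary
$X(\tau)\sqcup\overline{X(\tau')}$.

\begin{lemma} \label{lm:qf}
$T^2\cS_j^{QF}(T\tau,T\tau')$ converges smoothly to $2\pi^2/(\tau_j-\overline{\tau_j'})^2$.
\end{lemma}

\begin{proof}
These functions are holomorphic in $(\tau,\overline{\tau'})$, and locally bounded by Lemma
\ref{lm:neck}. When $\tau'=\tau$ the manifold is Fuchsian and $\nu_j=2\pi i/\ell_j$. So
$\nu_j/T\to2i\im\tau_j$, and the stated limit holds on the diagonal. The diagonal is
totally real of maximal dimension, so Vitali's theorem applies.
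\end{proof}

For a general $M$ we have to choose the pants decomposition.

\begin{thm}[\cite{CCHS,thurston,MS}] \label{tm:pants}
There is a pants decomposition $P$ of $\dr M$ with the following properties.
\begin{enumerate}
\item Each pair of pants is $\pi_1$-injective in $M$.
\item For every $L$, the discrete faithful representations $\pi_1M\to PSL(2,\C)$ for which
all curves of $P$ have translation length at most $L$ form a compact set, modulo
conjugation.
\end{enumerate}
\end{thm}

One takes for $P$ the parabolic locus of a non-Fuchsian maximally cusped structure on $M$,
see \cite{CCHS}. This curve system is doubly incompressible, and (2) is Thurston's relative
boundedness theorem. We use the curves of $P$ lying in $S$ as $\gamma_1,\dots,\gamma_N$, and
write $\cS_j^M(\tau)$ for the value of $\cS_j$ in $M_{X(\tau)}$.

\begin{lemma} \label{lm:M}
$T^2\cS_j^M(T\tau)$ converges smoothly to $2\pi^2/\tau_j^2$.
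\end{lemma}

\begin{proof}
By Lemma \ref{lm:neck} and holomorphicity, it is enough to prove that
$\nu_j=T\tau_j+O(1)$ in $M_{X(T\tau)}$.

The complex lengths of the $\gamma_j$ tend to $0$, by the first inequality of Lemma
\ref{lm:neck}. The curves of $P$ outside $S$ have bounded length, by the same inequality
applied to fixed annuli. After conjugation, the holonomy representations therefore stay in
a compact set of discrete faithful representations.

Fix a lift of the $j$-th neck to the universal cover of the surface. Let $H_0,H_1$ be the
fundamental groups of the two lifted pairs of pants adjacent to it, with fixed generators.
Set $w_0=i(h+1)$ and $w_1=T\tau_j-w_0$. For $k=0,1$, let $A_k$ be the M\"obius
transformation which osculates $w\mapsto D(w_k+w)$ at $0$. Let $o_k\in H^3$ be the image
under $A_k$ of the point at height $1$ above $0$ in the upper half-space.

The generators of $H_k$ are represented by fixed loops, based at $w_k$, in a fixed compact
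part of a punctured sphere. Along these loops the projective structure has bounded
Schwarzian derivative in fixed charts, by the Kraus--Nehari inequality. So these generators
move $o_k$ by a bounded distance. The image of $H_k$ is non-elementary for every
representation in our compact set, by Theorem \ref{tm:pants}(1). Hence $o_0$ and $o_1$ stay
in a bounded subset of $H^3$, and the distance between them is bounded.

Return to the normalization $D=e^{\lambda u}$. At $w_k$, the Koebe distortion theorem and
Lemma \ref{lm:neck} show that $|u'|$ is bounded above and below, and that $D''/D'$ is
bounded. So $o_k$ is at bounded distance from the point at height $|\lambda D(w_k)|$ above
$D(w_k)$. It follows that $|D(w_1)-D(w_0)|\leq C|\lambda D(w_0)|$. As $\lambda\to0$, this
means that $u(w_1)-u(w_0)=n\nu_j+O(1)$ for some integer $n$.

On the other hand $u(w_1)-u(w_0)=T\tau_j+O(1)$, by Lemma \ref{lm:neck}. Since
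$\im\nu_j\geq T\im\tau_j-2h$, we must have $n=1$ for large $T$.
\end{proof}

\subsection{The limit of the renormalized volume}

For $z,z'\in\HH$ with imaginary parts $y,y'$, define
$$ \ph(z)=-\frac{\pi^2}{2y^2}-\frac{2\pi^2}{z^2}~,\qquad
v(z)=\frac{\pi^2}4\left(\frac1y-\frac{4y}{|z|^2}\right)~, $$
$$ \Phi(z,z')=\frac{\pi^2}4\left(\frac1y+\frac1{y'}-\frac{4(y+y')}{|z-\overline{z'}|^2}\right)
=\frac{\pi^2(y+y')}{4yy'\,|z-\overline{z'}|^2}\,|z-z'|^2~. $$
A direct computation gives $dv=\frac12\im(\ph\,dz)$.

In the quasifuchsian case we write $V(X,Y)$ for the renormalized volume of the manifold
with conformal boundary $X\sqcup\overline Y$. It is symmetric in $X$ and $Y$. Its
differential vanishes on the diagonal, and we normalize it to vanish there.

\begin{prop} \label{pr:V}
The following limits hold smoothly.
\begin{enumerate}
\item The $j$-th coefficient of $T^2q_{X(T\tau)}$ converges to $\ph(\tau_j)$. For suitable
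constants $c_T$, $\;TV(X(T\tau))-c_T$ converges to $\sum_jv(\tau_j)$.
\item For any pants decomposition of $\Sigma$, $\;TV(X(T\tau),X(T\tau'))$ converges to
$\sum_j\Phi(\tau_j,\tau_j')$.
\end{enumerate}
\end{prop}

\begin{proof}
On a neck, $q_X/dw^2$ is the Schwarzian derivative of the Fuchsian developing map minus that
of $D$. In case (1) its $j$-th coefficient is thus
$\cS_j^{QF}(T\tau,T\tau)-\cS_j^M(T\tau)$, where the first term is computed on the component
containing $\gamma_j$. The result follows from Lemmas \ref{lm:qf} and \ref{lm:M} and from
(\ref{eq:dV}).

In case (2) the coefficient is $\cS_j^{QF}(T\tau,T\tau)-\cS_j^{QF}(T\tau,T\tau')$. By Lemma
\ref{lm:qf} and (\ref{eq:dV}), the differential of $TV$ with respect to $\tau_j$ converges to
$$ \frac12\im\left[\left(-\frac{\pi^2}{2(\im\tau_j)^2}
-\frac{2\pi^2}{(\tau_j-\overline{\tau_j'})^2}\right)d\tau_j\right]~, $$
which is the differential of $\Phi(\cdot,\tau_j')$. The variables $\tau'$ are treated by
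symmetry, and both functions vanish on the diagonal.
\end{proof}

\subsection{The limit of the extremal length}

\begin{prop} \label{pr:E}
Let $\tau^T\to\tau^*\in\HH^N$ and $p^T\to p^*\in(\C\setminus\{0\})^N$. Let $G_T$ be the
horizontal foliation of the differential with coefficients $p^T$ on $X(T\tau^T)$. Choose
square roots $s_j$ of $p_j^*$, and set $A_j=\im(s_j\tau_j^*)$ and $B_j=\im s_j$. Then,
locally uniformly in $\tau$,
$$ \frac1TE_{G_T}(X(T\tau))\longrightarrow\sum_je_j(\tau_j)~,\qquad\text{where}\qquad
e_j(z)=\frac{|A_j-B_jz|^2}{\im z}~. $$
\end{prop}

\begin{proof}
Let $\tau'^T\to\tau'\in\HH^N$, and let $p'^T$ be the coefficients of
$\phi_{G_T}(X(T\tau'^T))$. Maps which are affine on the necks show that $X(T\tau^T)$ and
$X(T\tau'^T)$ are uniformly quasiconformally equivalent. By Theorem \ref{tm:ext}(2) and
(\ref{eq:neck}), $p'^T$ is bounded. Passing to a subsequence, we assume that
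$p'^T_j\to s_j'^2$. We will show that
\begin{equation} \label{eq:AB}
\big(\im(s_j'\tau_j'),\im s_j'\big)=\pm(A_j,B_j)~.
\end{equation}
This is equivalent to $s_j'=\pm(A_j-B_j\overline{\tau_j'})/\im\tau_j'$. It gives
$|s_j'|^2\im\tau_j'=e_j(\tau_j')$, and the proposition then follows from (\ref{eq:neck}).

Consider the $\R$-tree dual to $G_T$ on the component containing $\gamma_j$. Each of our two
quadratic differentials defines an equivariant projection from the universal cover to this
tree. The distance between the images of the endpoints of an arc is at most the transverse
measure of the arc, with equality if the arc is transverse to the foliation. The
stabilizers of non-degenerate arcs of the tree are trivial or cyclic, see \cite{MO}.

Take $H_0,H_1,w_0,w_1$ as in the proof of Lemma \ref{lm:M}. Let $x_0,x_1$ be the images of
$w_0,w_1$ for the first surface, and $x_0',x_1'$ the corresponding points for the second.
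We claim that the distance from $x_k$ to $x_k'$ is bounded; the argument is the usual one
for small actions on trees. Let $a,b$ be free generators of $H_k$. They move $x_k$ and $x_k'$
by bounded amounts, because $p^T$ and $p'^T$ are bounded. If $[x_k,x_k']$ were very long,
$a$ and $b$ would act on its middle part as bounded translations. The commutators $[a,b]$
and $[a,b^{-1}]$ would then fix a common arc. This is impossible, since they do not commute.

Now fix $r\in[-1,1]$ and let $n=\lfloor rT\rfloor$. The straight segment from $w_0$ to
$w_1+n$ projects to a path from $x_0$ to $\gamma_j^nx_1$. Remove from it two end portions of
length $\sqrt T$, whose transverse measure is $o(T)$. On the remaining part, the square root
of the differential tends uniformly to $\pm s_j\,dw$, by (\ref{eq:neck}). So this part has
measure $T|\im(s_j(\tau_j^*+r))|+o(T)$. It is transverse to the foliation for large $T$,
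unless this imaginary part is zero. In both cases
$$ \frac1T\operatorname{dist}(x_0,\gamma_j^nx_1)\longrightarrow|A_j+B_jr|~. $$
The same computation on the second surface gives the limit $|\im(s_j'\tau_j')+r\im s_j'|$,
and by the claim the two limits are equal. Two affine functions of $r$ with the same
absolute value on $[-1,1]$ agree up to sign. This proves (\ref{eq:AB}).
\end{proof}

\section{Critical points which are not minima}

\subsection{The limiting functions}

We collect here the elementary facts needed on $\ph$ and $v$.

\begin{lemma} \label{lm:model}
Let $z^*$ be a positive real multiple of $1+i$.
\begin{enumerate}
\item The map $\ph$ is a local diffeomorphism at $z^*$.
\item The Hessian of $v$ at $z^*$ is negative on the vector $z^*$.
\item Let $s^2=\ph(z^*)$, $A=\im(sz^*)$, $B=\im s$ and $e(z)=|A-Bz|^2/\im z$. Then
$v+\frac12e$ attains its minimum on $\HH$ at $z^*$ and nowhere else.
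\end{enumerate}
\end{lemma}

\begin{proof}
At $1+i$ we have
$$ \ph=\frac{\pi^2}2(-1+2i)~,\qquad\dr_x\ph=\pi^2(-1-i)~,\qquad\dr_y\ph=\pi^2(2-i)~,\qquad
v=-\frac{\pi^2}4~. $$
Since $\ph$ is homogeneous of degree $-2$, this gives (1), and shows that $B\neq0$. Since $v$
is homogeneous of degree $-1$, its Hessian on the vector $z^*$ is $2v(z^*)<0$. This is (2).

A direct computation gives $de=-\im(s^2dz)$ at $z^*$, so $z^*$ is critical for
$v+\frac12e$. In the coordinates $-1/z=\xi+i\eta$,
$$ v+\frac12e=\frac{\frac{\pi^2}4\xi^2+\frac12(A\xi+B)^2}\eta
+\left(\frac{A^2}2-\frac{3\pi^2}4\right)\eta~. $$
As $B\neq0$, the numerator can be written $\alpha(\xi-\xi_0)^2+\beta$ with $\alpha,\beta>0$.
The function is therefore strictly convex in $(\xi,\eta)$, and (3) follows.
\end{proof}

\subsection{Proof of Theorem \ref{tm:main}}

Choose a pair of pants $\Pi\subset S$ of the decomposition $P$. Number its boundary curves
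$\gamma_1,\gamma_2,\gamma_3$ so that $\gamma_1$ differs from the other two. It may happen
that $\gamma_2=\gamma_3$; the indices $2$ and $3$ then refer to the same neck. Set
$$ \tau_1^*=\frac{1+i}2~,\qquad\tau_j^*=1+i\quad(j\neq1)~,\qquad p_j^*=\ph(\tau_j^*)~. $$
If $s^2=\ph(1+i)$, then $p_1^*=4s^2$ and $p_2^*=p_3^*=s^2$.

\medskip
{\it Step 1: a Schwarzian differential with a double zero.}
Identify $\Pi$ with $\C\setminus\{0,1\}$, with $\gamma_1,\gamma_2,\gamma_3$ around
$\infty,0,1$. On $\Pi$,
$$ \phi_{0,p}=-\frac{p_1x^2-(p_1+p_2-p_3)x+p_2}{4\pi^2x^2(x-1)^2}\,dx^2~,\qquad
\phi_{0,p^*}=\left[\frac s{2\pi i}\left(\frac{dx}x+\frac{dx}{x-1}\right)\right]^2~. $$
The only zero of $\phi_{0,p^*}$ in $\Pi$ is a double zero at $x=1/2$. For $(t,p)$ near
$(0,p^*)$, the differential $\phi_{t,p}$ has two zeros near $1/2$, and the square
$\Delta(t,p)$ of their difference is holomorphic. When $t=0$ and $p_2=p_3=s^2$, it is equal
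to $(p_1-4s^2)/p_1$.

Let $\tau_1$ vary near $\tau_1^*$, and keep $\tau_j=\tau_j^*$ for $j\neq1$. By Proposition
\ref{pr:V}(1), the value of $\Delta$ at $T^2q_{X(T\tau)}$ converges uniformly to
$1-4s^2/\ph(\tau_1)$. By Lemma \ref{lm:model}(1), this limit has a non-degenerate zero at
$\tau_1^*$. A degree argument then provides points $\tau^T\to\tau^*$ for which $\Delta$
vanishes. We set
$$ X^T=X(T\tau^T)~,\qquad\phi^T=T^2q_{X^T}~,\qquad F_T=\cF(X^T)~. $$
The differential $\phi^T$ has a double zero in $\Pi$, and its coefficients tend to $p^*$.

\medskip
{\it Step 2: $X^T$ is not a local minimum of $\Psi_{F_T}$.}
Let $W$ be the union of the compact piece of $\Pi$ and of the three adjacent parts of necks
$\im w<\frac13\im(T\tau_j^T)+2$, where $w$ is the coordinate at the relevant puncture of
$\Pi$. For large $T$, the double zero is the only zero of $\phi^T$ in $W$, by Hurwitz's
theorem and (\ref{eq:neck}). The periods of the sign of a square root are the same as for
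$\phi_{0,p^*}$, that is, trivial. So $\phi^T=\omega^2$ on $W$.

Let $\chi$ be equal to $1$ up to height $\frac13\im(T\tau_j^T)$ in each of the three ends.
Let it decrease to $0$ across the next band of height $1$, as a fixed function of the
height. On the $k$-th band, (\ref{eq:neck}) gives
$$ \omega=(s_k^T+O(e^{-cT}))\,dw~,\qquad(s_1^T,s_2^T,s_3^T)\to(-2s,s,s)~. $$
Let $X_a$ be the corresponding translation of zeros. It is defined for $|a|\leq a_0$, with
$a_0$ independent of $T$.

If $\omega$ is replaced by $s_k^Tdw$ on the bands, the same construction gives exactly
$X(T\tau^T+a\kappa^T)$. Here $\kappa_j^T$ is the sum of the numbers $-1/s_k^T$ over the bands
lying in the $j$-th neck. The Beltrami coefficients of the two constructions differ by
$O(e^{-cT})$. By (\ref{eq:coord}),
$$ X_a=X\big(T\tau^T+a\kappa^T+\varepsilon(a)\big)~, $$
where $\varepsilon$ is holomorphic and is $O(Te^{-cT})$ for $|a|\leq a_0$. By Cauchy's
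estimates, $\varepsilon'(0)$ and $\varepsilon''(0)$ are also exponentially small.

Take $a=(1+i)su$ with $u$ real. Then $(1+i)s\,\kappa_j^T\to r_j\tau_j^*$, where the $r_j$ are
real and $r_1=1$. Proposition \ref{pr:V}(1) and Lemma \ref{lm:model}(2) give
$$ T^3\,\frac{d^2}{du^2}\Big|_{u=0}V(X_a)\longrightarrow
\sum_jr_j^2\,\operatorname{Hess}_{\tau_j^*}v\,(\tau_j^*,\tau_j^*)<0~. $$
Up to a rescaling of $\chi$, this deformation is a translation of zeros of $q_{X^T}$. By
Corollary \ref{cr:rel}, $X^T$ is not a local minimum of $\Psi_{F_T}$ when $T$ is large.

\medskip
{\it Step 3: $\Psi_{F_T}$ has a local minimum.}
The horizontal foliation of $\phi^T$ is $G_T=TF_T$, so $TE_{F_T}=\frac1TE_{G_T}$. Let
$\cB\subset\HH^N$ be a closed ball centered at $\tau^*$. By Propositions \ref{pr:V}(1) and
\ref{pr:E},
$$ T\Psi_{F_T}(X(T\tau))-c_T\longrightarrow\sum_j\big(v+\tfrac12e_j\big)(\tau_j) $$
uniformly on $\cB$. By Lemma \ref{lm:model}(3), the limit attains its minimum only at
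$\tau^*$. Fix $T$ large, and let $K=X(T\cB)\subset\cT$. Then $X^T$ lies in the interior of
$K$, and for $X=X^T$ we have
\begin{equation} \label{eq:open}
\min_K\Psi_{\cF(X)}<\min_{\dr K}\Psi_{\cF(X)}~,\qquad\min_K\Psi_{\cF(X)}<\Psi_{\cF(X)}(X)~.
\end{equation}
The first inequality follows from the uniform convergence, and the second from Step 2.

\medskip
{\it Step 4: conclusion.}
By continuity, (\ref{eq:open}) holds for all $X$ in an open neighborhood $U$ of $X^T$. For
such an $X$, let $X'$ minimize $\Psi_{\cF(X)}$ on $K$. It is an interior point of $K$, and it
differs from $X$. By Corollary \ref{cr:crit}, $\cF(X')=\cF(X)$ and
$$ V(X')+\frac12\int|q_{X'}|<V(X)+\frac12\int|q_X|~. $$
When $S=\dr M$ both sides are isometry invariants, so $M_X$ and $M_{X'}$ are not isometric.
\qed

\subsection{Branched covers of tori}

We now turn to quasifuchsian manifolds. Here the double zeros will be forced by a symmetry.
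Let $n=2g-2$. For $\sigma\in\HH^n$, consider the torus
$$ \C\big/\big(\Z+T(\sigma_1+\dots+\sigma_n)\Z\big) $$
with the marked points $z_k=T(\sigma_1+\dots+\sigma_k)$, $1\leq k\leq n$. We fix a topological
type of double cover branched at these points, and call $Z(\sigma)$ the resulting marked
surface. It has genus $g$, and we identify it with $\Sigma$. The form $dz$ lifts to a
holomorphic 1-form whose zeros are the $n$ branch points.

The horizontal circles between consecutive marked points lift alternately to one curve and
to two curves. These lifts form a pants decomposition of $\Sigma$. Each pair of pants lies in
a double cover of $\C/\Z$ branched at one point, which is a thrice-punctured sphere. At its
punctures we use $w=\pm(z-z_k)$ where the cover is trivial, and $w=\pm(z-z_k)/2$ where it is
not. Then $Z(\sigma)$ is a surface of the type considered in subsection \ref{ssc:plumb}. To
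each $k$ correspond either two necks with parameter $T\sigma_k$, or one neck with parameter
$T\sigma_k/2$.

Write $V_T(\sigma,\sigma')=TV(Z(\sigma),Z(\sigma'))$. Since $\Phi$ is homogeneous of degree
$-1$, Proposition \ref{pr:V}(2) gives
$$ V_T(\sigma,\sigma')\longrightarrow2\sum_{k=1}^n\Phi(\sigma_k,\sigma_k') $$
smoothly. Both sides vanish on the diagonal, together with their differentials. Taylor's
formula therefore yields
\begin{equation} \label{eq:taylor}
V_T(\sigma,\sigma')=2\sum_k\rho(\sigma_k,\sigma_k')\,|\sigma_k-\sigma_k'|^2
+R_T(\sigma,\sigma')[\sigma-\sigma']~.
\end{equation}
Here $\rho=\Phi(z,z')/|z-z'|^2$ is smooth and positive, with $\rho(z,z)=\pi^2/(8(\im z)^3)$,
and $R_T(\sigma,\sigma')$ is a real quadratic form which tends smoothly to $0$.

For $l$ dividing $n$, let $\cZ_l$ be the set of $l$-periodic sequences $\sigma\in\HH^n$. We
identify $\cZ_1$ with $\HH$. Fix a non-zero, real, $m$-periodic sequence $(b_k)$ with zero
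sum. For $\alpha,\alpha'\in\HH$, define a path in $\cZ_m\times\cZ_m$ by
\begin{equation} \label{eq:path}
\sigma_k(u)=\alpha+ub_k\big(i+3(\alpha-\alpha')\big)~,\qquad\sigma_k'(u)=\alpha'+ub_ki~.
\end{equation}

\begin{lemma} \label{lm:concave}
There are $T$ and a closed ball $\cB\subset\cZ_m\times\cZ_m$, centered at
$(i,i)\in\cZ_1\times\cZ_1$, with the following properties.
\begin{enumerate}
\item $V_T>0$ on $\cB$ outside the diagonal.
\item If $(\alpha,\alpha')\in\cB\cap(\cZ_1\times\cZ_1)$ and $\alpha\neq\alpha'$, then $V_T$ has
negative second derivative at $u=0$ along the path (\ref{eq:path}).
\end{enumerate}
\end{lemma}

\begin{proof}
Point (1) follows from (\ref{eq:taylor}) for large $T$. Along (\ref{eq:path}) we have
$\sigma_k-\sigma_k'=(1+3ub_k)(\alpha-\alpha')$. So (\ref{eq:taylor}) shows that, as
$T\to\infty$ and $\alpha,\alpha'\to i$, the function
$V_T(\sigma(u),\sigma'(u))/|\alpha-\alpha'|^2$ converges in the $C^2$ topology near $u=0$ to
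$$ \frac{\pi^2}4\sum_k\frac{(1+3ub_k)^2}{(1+ub_k)^3}~. $$
The second derivative of this function at $0$ is $-\frac32\pi^2\sum_kb_k^2<0$.
\end{proof}

\subsection{Proof of Theorem \ref{tm:qf}}

Fix $T$ and $\cB$ as in Lemma \ref{lm:concave}. Let $F_+$ and $F_-$ be the horizontal and
vertical foliations of $dz^2$ on $Z_0=Z(i,\dots,i)$. The underlying torus is rectangular, so
$F_+$ and $F_-$ are weighted multicurves. They are transverse, so they fill $\Sigma$. By
Corollary \ref{cr:crit}, we are looking for critical points of
$$ \Psi_\epsilon(X,Y)=V(X,Y)+\frac{\epsilon^2}2\big(E_{F_+}(X)+E_{F_-}(Y)\big)~. $$

For $\sigma\in\cZ_l$, the surface $Z(\sigma)$ is a finite orbifold cover of a torus $\cO_l$
with $l$ cone points of order $2$. The sequence $\sigma$ gives local coordinates on the
Teichm\"uller space of $\cO_l$, which has complex dimension $l$. The foliations $F_\pm$ are
pulled back from $\cO_1$.

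At a point of $\cZ_l\times\cZ_l$, the quasifuchsian group has finite index in the
quasifuchsian group which uniformizes the two orbifolds. So both Schwarzian differentials
are pulled back from $\cO_l$. The same holds for the differentials $\phi_{F_\pm}$, by
uniqueness in the Hubbard--Masur theorem. Thus $d\Psi_\epsilon$ is represented by a pair of
quadratic differentials on $\cO_l$, and this has two consequences.
\begin{itemize}
\item A critical point of the restriction of $\Psi_\epsilon$ to $\cZ_l\times\cZ_l$ is a
critical point of $\Psi_\epsilon$.
\item The restriction of $\Psi_\epsilon$ to $\cZ_m\times\cZ_m$ is invariant under the cyclic
shift of the indices of $\sigma$ and $\sigma'$. Indeed this shift is the action of a deck
transformation of $\cO_m\to\cO_1$. It therefore preserves $E_{F_\pm}$ and $dV$, and it
preserves $V$ since $V$ vanishes on the diagonal.
\end{itemize}

For $l=1$ and $l=m$, let $x_l(\epsilon)$ minimize $\Psi_\epsilon$ on
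$\cB\cap(\cZ_l\times\cZ_l)$. Comparing with the center $(Z_0,Z_0)$ and using $V\geq0$, we see
that at $x_l(\epsilon)=(X,Y)$,
$$ V(X,Y)\leq C\epsilon^2~,\qquad E_{F_+}(X)+E_{F_-}(Y)\leq E_{F_+}(Z_0)+E_{F_-}(Z_0)~. $$
By Lemma \ref{lm:concave}(1), any limit of $x_l(\epsilon)$ as $\epsilon\to0$ lies on the
diagonal. By Theorem \ref{tm:ext}(3), it is $(Z_0,Z_0)$. So for small $\epsilon$ both points
$x_l(\epsilon)$ are in the interior of $\cB$. They are critical points of $\Psi_\epsilon$, and
their foliations at infinity are $(\epsilon F_+,\epsilon F_-)$.

Write $x_1(\epsilon)=(\alpha,\alpha')$. Its foliations at infinity are non-zero, so it is not
Fuchsian, and $\alpha\neq\alpha'$. An integrable holomorphic quadratic differential on
$\cO_1$ is a multiple of $dz^2$. So the two Schwarzian differentials of $x_1(\epsilon)$ are
non-zero multiples of $dz^2$ and $d\overline z^2$.

Since $\sum_kb_k=0$, the path (\ref{eq:path}) leaves both tori unchanged and moves the branch
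points on them linearly in $u$. It is therefore a translation of zeros of the Schwarzian
differentials, with $W$ the whole boundary and $\chi$ pulled back from the tori. By Lemma
\ref{lm:concave}(2) and Corollary \ref{cr:rel}, $\Psi_\epsilon$ takes smaller values than
$\Psi_\epsilon(x_1(\epsilon))$ along this path. Hence
$$ \Psi_\epsilon(x_m(\epsilon))<\Psi_\epsilon(x_1(\epsilon))~. $$

In particular $x_m(\epsilon)$ is not in $\cZ_1\times\cZ_1$, which is the fixed set of the
shift. As $m$ is prime, its orbit under the shift has $m$ elements, and all of them minimize
$\Psi_\epsilon$ on $\cB$. Together with $x_1(\epsilon)$, they give $m+1$ marked quasifuchsian
manifolds with foliations at infinity $(\epsilon F_+,\epsilon F_-)$, which converge to
$(Z_0,Z_0)$ as $\epsilon\to0$. By Corollary \ref{cr:crit} and the last inequality,
$x_1(\epsilon)$ is not isometric to the others. \qed

\end{document}
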